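\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\S{{\mathcal S}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\step#1{\medskip\noindent$\bullet$ {\it #1}\par\smallskip\noindent}

\begin{document}
\title{Heterotic Boundary Quantum Field Theory\\ with Arbitrary Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any two non-trivial local M\"obius covariant nets are the left and right moving components of a local boundary QFT net in a ground state, on the Minkowski half-plane or on the interior of the Lorentz hyperboloid. The reflection at the boundary is unitary and causal, and it conserves energy. No relation between the central charges is needed, and the boundary can be chosen to preserve any compact group that acts faithfully on both nets. Thus the gravitational and 't~Hooft anomalies, which forbid conformal boundaries, do not forbid these. Unitary reflections even form a dense $G_\delta$ set in the closure of the reflections with losses. The proof rests on an asymptotic completeness theorem for a resonant impurity coupled to an arbitrary chiral net.
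\end{abstract}

\section{Introduction}

Longo and Rehren formulated boundary CFT on the half-plane $M_+=\{(t,x):x>0\}$ in terms of nets of von Neumann algebras \cite{LR1}. Longo and Witten obtained non-conformal boundaries from a semigroup of unitaries attached to a chiral net \cite{LW}, and this construction was carried over to the interior of the Lorentz hyperboloid in \cite{LR2}. Behind these papers lies Witten's question: in which ways can a given two-dimensional theory be extended to a spacetime with boundary? The first thing to decide is whether it can be extended at all.

Let $\A$ and $\B$ be chiral nets, describing the fields that move towards the boundary and away from it. As explained in \cite{LR2}, one gets a local net on $M_+$ by placing them on one Hilbert space so that $\A(I)$ commutes with $\B(J)$ whenever $I>J$. This can always be done on $\H_\A\otimes\H_\B$, but then the boundary swallows whatever hits it and emits unrelated radiation. A boundary that returns every incoming state, with its energy, is a unitary $V:\H_\A\to\H_\B$ such that
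\begin{equation}\label{intro}
V\Om=\Om,\qquad VT_\A(t)=T_\B(t)V,\qquad V\A(\RR_+)V^*\subset\B(\RR_+),
\end{equation}
where $T$ denotes the translations. The last condition is causality: what has left the boundary by a given time is determined by what has arrived by that time. We write $\E(\A,\B)$ for the set of these unitaries. For $\A=\B$ it is the Longo--Witten semigroup $\E(\A)$, of which examples based on free fields were found in \cite{LW,B,BT}; see also \cite{T}, and \cite{CKL} for conformal boundaries. The \emph{heterotic} case $\A\neq\B$ was singled out in \cite{LR2}, with nets sharing a stress-energy tensor in mind.

Equality of the central charges is commonly regarded as necessary for an energy conserving boundary. Similarly, a symmetry is expected to survive at the boundary only if its left and right anomalies agree. Arguments to this effect are given by Jensen, Shaverin and Yarom \cite{JSY}, Hellerman, Orlando and Watanabe \cite{HOW}, and Thorngren and Wang \cite{TW}. They concern conformal boundaries in the first place. Other boundaries are reached through further assumptions, such as the existence of a conformal infrared limit.

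Our main result (Theorem \ref{main}) is that locality, unitarity, positivity and conservation of energy impose no condition whatever:
\[
\E(\A,\B)\neq\emptyset\quad\text{for all non-trivial local M\"obius covariant nets }\A,\B .
\]
Moreover, if a compact group $G$ acts faithfully on both nets by internal symmetries, $V$ can be chosen to intertwine the two actions. For instance, one free boson can be reflected unitarily into two, the moonshine net into the $E_8$ net, and $SU(2)_k$ into $SU(2)_l$ with conservation of isospin. Neither rationality nor the split property nor a stress-energy tensor is assumed.

This is consistent with the results on conformal boundaries: a reflection between non-isomorphic strongly additive nets has no unitary scaling limit (Proposition \ref{nolimit}). It also escapes the argument by counting of states in \cite[Sect.~2.2]{HOW}, since nothing bounds the time the boundary takes to give a pulse back.

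The idea of the proof is as follows. Start with a boundary that loses energy to an auxiliary chiral field, the reservoir. Given a state, we return the lost part to the outgoing field at a later time, while hardly disturbing the signals that are already reflected correctly. To do so we convert the lost part into quanta of a few sharply defined frequencies. These are transferred to the outgoing field by resonant impurities, which are so small and so weakly coupled that the other signals pass almost unchanged. Baire's theorem then removes all losses at once.

Each step has to be exactly unitary and exactly causal. We therefore need asymptotic completeness for a finite level system coupled to a general net. The usual theory, as in \cite{DGK}, is for free fields. We use instead a zero-one law (Proposition \ref{crit}): approximate completeness on finitely many vectors implies completeness.

Several tools are borrowed. M\o ller morphisms go back to Robinson \cite{R}, and were used for a small system in a stream of input by K\"ummerer and Maassen \cite{KM}. The resonance is that of Weisskopf and Wigner \cite{WW}. Lemma \ref{energy} adapts the twist of Lieb, Schultz and Mattis \cite{LSM}, and Proposition \ref{dense} uses detectors in the manner of Araki and Haag \cite{AH}. The category argument follows the Burton--Rothstein approach to Ornstein's theorem, see \cite{BKS}.

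Our boundaries are not explicit. They are constructed for the bulk net $\A\otimes\B$, and in a ground state. We make no claim about non-chiral extensions of $\A\otimes\B$, or about the representation at Hawking temperature studied in \cite{LR2}.

\section{Basic definitions}

\subsection{Nets with a symmetry group}

A \emph{net} $\A$ is a local M\"obius covariant net of von Neumann algebras on $\RR$, on a separable Hilbert space $\H=\H_\A$, with positive energy and unique vacuum $\Om$. We write $\om=(\Om,\cdot\,\Om)$, $T(t)=e^{itP}$ and $x(t)=T(t)xT(-t)$. Scalar products are linear on the right. We use the following standard facts \cite{GF,FJ}. The net is irreducible and additive. The vector $\Om$ is cyclic and separating for each interval, and spans the kernel of $P$. Duality $\A(a,\infty)'=\A(-\infty,a)$ holds. The modular group of $\A(\RR_+)$ consists of the dilations, and its modular conjugation $\Theta$ satisfies $\Theta T(t)\Theta=T(-t)$.

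Fix a compact metrizable group $G$, possibly trivial. \emph{Every net will carry a continuous unitary representation $U$ of $G$ that fixes $\Om$ and normalizes each local algebra.} Then $U$ commutes with the M\"obius group and with $\Theta$. We call the net \emph{faithful} if $\H\ne\CC\Om$ and $U$ is injective.

Tensor products carry the diagonal actions. The Hilbert space of a tensor factor is regarded as a subspace of the product, by putting $\Om$ in the other places.

\subsection{Local operators}

An operator $x$ is \emph{local}, and localized in $I$, if it belongs to the algebra of a bounded interval contained in $I$ and $t\mapsto x(t)$ is norm continuous. By smearing, the operators localized in an open interval or half-line generate its algebra. We put $x(f)=\int f(t)x(t)\,dt$.

For local $x,y$ and $p>0$ let
\begin{equation}\label{rho}
\rho_{x,y}(p)=\frac1{2\pi}\int e^{-itp}\,\om([x^*,y(t)])\,dt .
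\end{equation}
By positivity of $P$, the restriction to $p>0$ of the spectral measure $(x\Om,dE_P(p)\,y\Om)$ is $\rho_{x,y}(p)dp$. The integrand in \eqref{rho} has compact support. So $\rho_{x,y}$ extends to an entire function, and
\begin{equation}\label{rhobound}
|\rho_{x,y}(p)|\le |I|\,\|x\|\,\|y\|\qquad\text{if $x,y$ are localized in $I$.}
\end{equation}
In particular $P$ is absolutely continuous on $\Om^\perp$. Together with locality, this gives $x(t)\to\om(x)1$ weakly as $|t|\to\infty$.

Let $\Lambda$ be an irreducible unitary representation of $G$ on $\CC^k$. A \emph{multiplet of type $\Lambda$} is a family $b_1,\dots,b_k$ of non-zero local operators with $\|b_\alpha\|\le1$, $\om(b_\alpha)=0$ and $U(a)b_\alpha U(a)^*=\sum_\beta\Lambda_{\beta\alpha}(a)b_\beta$. By Schur's lemma $\rho_{b_\alpha,b_\beta}=\delta_{\alpha\beta}\rho$. Since $\rho$ is entire, non-zero, and non-negative on $\RR_+$, there is an exponent $d$ such that
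\begin{equation}\label{lower}
\rho(p)\ge p^d\qquad\text{for all small }p>0 .
\end{equation}

\begin{lemma}\label{multi}
A faithful net has multiplets of every type localized in $(0,1)$.
\end{lemma}
\begin{proof}
Averaging local operators against matrix coefficients, we see that the set $\Sigma$ of types of multiplets consists of the irreducible subrepresentations of $U$ on $\Om^\perp$. It is non-empty, and it is closed under conjugation, by taking adjoints. If $b,b'$ are multiplets, the Gram matrix of the vectors $b_\alpha b'_\beta(t)\Om-\om(b_\alpha b'_\beta(t))\Om$ tends to a positive multiple of $1$ as $t\to\infty$. So $\Sigma$ contains all irreducible components of tensor products of its members, including the trivial representation. As $U$ is injective, the Stone--Weierstrass theorem shows that $\Sigma$ contains every type. Translations and dilations move any multiplet into $(0,1)$.
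\end{proof}

The next lemma says that a state of finite energy looks like the vacuum on average.

\begin{lemma}\label{energy}
Let $x=x^*$ be local, let $f\in C_c^\infty(\RR)$ be real with integral $1$, and put $f_r(t)=f(t/r)/r$. There is $C$ such that, for $r\ge1$ and all unit vectors $\psi\in D(P)$,
\[
|(\psi,x(f_r)\psi)-\om(x)|\le Cr^{-1/2}\big(1+(\psi,P\psi)\big).
\]
\end{lemma}
\begin{proof}
Let $F$ be the compactly supported primitive of $f_r-f_r(\cdot-a)$, and $X=x(F)$. Then $i[X,P]=x(F')$ and
\[
[X,x(F')]=\frac12\iint\big(F(s)F'(t)-F(t)F'(s)\big)[x(s),x(t)]\,ds\,dt .
\]
The integrand vanishes unless $|s-t|$ is at most a constant, and then the scalar factor is $O(r^{-2})$. It also vanishes unless $s$ or $t$ is in the support of $F'$, which has measure $O(r)$. Hence $\|[X,x(F')]\|\le C/r$, uniformly in $a$. For real $\lambda$ we get, on $D(P)$,
\[
0\le e^{i\lambda X}Pe^{-i\lambda X}=P+\int_0^\lambda e^{isX}x(F')e^{-isX}ds\le P+\lambda x(F')+C\lambda^2/r .
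\]
As $a\to\infty$, $x(F')$ tends weakly to $x(f_r)-\om(x)$. Take $\lambda=\pm r^{1/2}$.
\end{proof}

\subsection{Reflections}

From now on $\E(\A,\B)$ denotes the set of unitaries that satisfy \eqref{intro} \emph{and intertwine the actions of $G$}. We call them \emph{reflections}, and write $\E(\A)=\E(\A,\A)$. Note that $V\A(a,\infty)V^*\subset\B(a,\infty)$ for every $a$.

Reflections are stable under composition, tensor products, conjugation by dilations, and strong limits that are unitary. The semigroup $\E(\A)$ contains $T(t)$ for $t\ge0$. Taking commutants in \eqref{intro}, we see that
\begin{equation}\label{dagger}
V\mapsto V^\dagger=\Theta_\A V^*\Theta_\B
\end{equation}
maps $\E(\A,\B)$ onto $\E(\B,\A)$.

\section{BQFT associated with a pair of chiral nets}

\subsection{The net defined by a reflection}

For bounded intervals $I>J$ with disjoint closures, let $I\times J\subset M_+$ be the double cone $\{t+x\in I,\ t-x\in J\}$. Given $V\in\E(\A,\B)$, define on $\H_\B$
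\[
\N_V(I\times J)=V\A(I)V^*\vee\B(J).
\]

\begin{proposition}\label{net}
$\N_V$ is a local net on $M_+$, covariant under time translations and under $G$, with positive energy and a unique vacuum. Each of its two chiral components is irreducible, and the Hamiltonian is the energy operator of either one. If $\B$ is split, then $VxV^*y\mapsto x\otimes y$ defines an isomorphism of $\N_V(I\times J)$ onto $\A(I)\otimes\B(J)$.
\end{proposition}
\begin{proof}
We argue as in \cite{LW,LR2}. Two spacelike separated double cones can be labelled so that $I_2>I_1>J_1>J_2$. Their algebras commute, because $V\A(I)V^*\subset\B(\inf I,\infty)$ and both nets are local. The same inclusion gives the last statement. The rest is immediate from the definition of $V$.
\end{proof}

Diffeomorphism covariant nets are split \cite{MTW}. The map $u=e^{t+x}$, $v=R^2e^{x-t}$ takes $M_+$ onto the interior $uv>R^2$, $u>0$, of the Lorentz hyperboloid. It turns $\N_V$ into a local, boost covariant net there, in a ground state in the sense of \cite{LR2}.

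\subsection{Existence of reflections}

Let $\R,\R'$ be any nets and $V\in\E(\R'\otimes\A,\R\otimes\B)$. The compression of $V$ to a contraction $\H_\A\to\H_\B$ is a \emph{reflection with losses}. Let $\S(\A,\B)$ be the weak operator closure of the set of all these contractions. It is compact and metrizable, and contains $\E(\A,\B)$. It is not empty, since the flip belongs to $\E(\B\otimes\A,\A\otimes\B)$.

\begin{theorem}\label{main}
If $\A$ and $\B$ are faithful nets, then $\E(\A,\B)$ is a dense $G_\delta$ subset of $\S(\A,\B)$. In particular it is not empty.
\end{theorem}

We deduce this from the following statement, which is proved in Sections \ref{imp} and \ref{empty}.

\begin{theorem}\label{absorb}
Let $\B$ be a faithful net and $\R$ any net. Let $\xi\in\H_\R\otimes\H_\B$, let $\F\subset\H_\B$ be a finite-dimensional subspace, and let $\delta>0$. There are $N$ and $W\in\E(\R\otimes\B^{\otimes N}\otimes\B)$ such that
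\[
\|(W-1)|_\F\|<\delta,\qquad {\rm dist}(W\xi,\H_\B)<\delta ,
\]
where $\H_\B$ refers to the last tensor factor.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For a unit vector $\xi\in\H_\A$ and $r<1$, the set $O=\{K\in\S(\A,\B):\|K\xi\|>r\}$ is open. We show that it is dense. Let $K$ be the compression of $V\in\E(\R'\otimes\A,\R\otimes\B)$. Apply Theorem \ref{absorb} to the vector $V\xi$, with arbitrary $\F$ and $\delta<1-r$. The compression $K'$ of $W(V\otimes1_{\B^{\otimes N}})$ is a reflection with losses, and it lies in $O$. For unit vectors $\zeta\in\F$ and $\xi'\in\H_\A$ we have
\[
|(\zeta,(K'-K)\xi')|\le\|W^*\zeta-\zeta\|<\delta .
\]
So $O$ is dense.

By Baire's theorem, the isometries form a dense $G_\delta$ in $\S(\A,\B)$. The map \eqref{dagger} defines a homeomorphism of $\S(\A,\B)$ onto $\S(\B,\A)$. Hence the co-isometries also form a dense $G_\delta$, and so do the unitaries.

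It remains to see that a unitary $K\in\S(\A,\B)$ is a reflection. Clearly it preserves $\Om$ and intertwines $T$ and $U$. Let $K$ be the weak limit of the compressions of reflections $V_j$. As $K$ is unitary, $\|V_j\xi-K\xi\|\to0$ and $\|V_j^*\zeta-K^*\zeta\|\to0$ for $\xi\in\H_\A$ and $\zeta\in\H_\B$. Therefore $\|V_jxV_j^*\zeta-KxK^*\zeta\|\to0$ for $x\in\A(\RR_+)$. Since $V_jxV_j^*$ commutes with $\B(\RR_-)$, so does $KxK^*$. By duality $KxK^*\in\B(\RR_+)$.
\end{proof}

\section{Scattering off an impurity}\label{imp}

\subsection{Preliminary comments}

Let $\C$ be a net. Let $\K$ be a finite-dimensional unitary representation of $G$, with matrix units $e_{ij}$ and a $G$-invariant Hamiltonian $H_\K$. We call $x=\sum x_{ij}\otimes e_{ij}$ local, or localized in $I$, if all $x_{ij}$ are. Let $\mathfrak A$ be the norm closure of these operators. Fix a $G$-invariant $h=h^*$ localized in $(0,1)$, and put
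\[
H_0=P+H_\K,\qquad\tau^0_t={\rm Ad}\,e^{itH_0},\qquad\tau_t={\rm Ad}\,e^{it(H_0+h)} .
\]
By the Dyson series, $\tau_t={\rm Ad}\,u_t\circ\tau^0_t$, where $u_t$ is localized in $(0,1+t)$ for $t\geq0$ and in $(t,1)$ for $t\le0$. So $\tau$ is a strongly continuous group of automorphisms of $\mathfrak A$ that preserves the local operators. Moreover
\begin{equation}\label{duh}
\|\tau_t(x)-\tau^0_t(x)\|\le2|t|\,\|h\|\,\|x\| .
\end{equation}

For a local operator $x$ of $\C$, the derivative of $\tau_{-t}(x(t))$ is $-i\tau_{-t}([h,x(t)])$, which vanishes for large $|t|$. Thus the M\o ller morphisms
\begin{equation}\label{moller}
\gamma_\pm(x)=\lim_{t\to\pm\infty}\tau_{-t}(x(t))=x-i\int_0^{\pm\infty}\tau_{-t}([h,x(t)])\,dt
\end{equation}
exist, and $\tau_t\gamma_\pm(x)=\gamma_\pm(x(t))$. We have $\gamma_+(x)=x$ if $x$ is localized in $(1,\infty)$, and $\gamma_-(x)=x$ if $x$ is localized in $(-\infty,0)$.

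Call a state $\chi$ of $\mathfrak A$ \emph{admissible} if it is a ground state for $\tau$ and $\chi\circ\gamma_\pm=\om$.

\begin{lemma}\label{adm}
The admissible states form a non-empty weak$^*$ closed face of the state space.
\end{lemma}
\begin{proof}
The ground states form a closed face \cite[Sect.~5.3.3]{BR}, and $\om$ is pure. So only existence needs proof. Let $E_0$ be the infimum of the spectrum of $H_0+h$. Choose unit vectors $\psi_j$ with spectral support in $[E_0,E_0+1/j]$, and let $\chi$ be a weak$^*$ limit point of the corresponding states. Then $\chi$ is $\tau$-invariant. An element of $\mathfrak A$ with compact $\tau$-spectrum in $(-\infty,0)$ annihilates $\psi_j$ for large $j$, so $\chi$ is a ground state.

By invariance, $\chi(\gamma_\pm(x))=\chi(x(t))$ when $\pm t$ is large. Thus $\chi(\gamma_\pm(x))=\chi(x(f_r))$ for large $r$, if $f$ has integral $1$ and support in $\pm(1,2)$. The numbers $(\psi_j,P\psi_j)$ are bounded. Applying Lemma \ref{energy} to the components of $\psi_j$ and letting $r\to\infty$, we get $\chi(\gamma_\pm(x))=\om(x)$.
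\end{proof}

In the GNS representation of an admissible state we denote the cyclic vector by $\Psi$ and the Hamiltonian by $H$. So $H\ge0$ and $H\Psi=0$. We omit the symbol for the representation. The formula
\[
M_\pm\,x\Om=\gamma_\pm(x)\Psi
\]
defines isometries with $M_\pm x=\gamma_\pm(x)M_\pm$ and $M_\pm T(t)=e^{itH}M_\pm$. The projection $Q_\pm=1-M_\pm M_\pm^*$ commutes with $H$ and with the range of $\gamma_\pm$.

\subsection{A criterion for completeness}

\begin{proposition}\label{crit}
Suppose that, for every admissible state and both signs,
\begin{equation}\label{cond}
\delta_\pm:=2\|h\|+\sum_{i,j}\|Q_\pm e_{ij}\Psi\|<1 .
\end{equation}
Then there is only one admissible state, and $M_\pm$ are unitary. The operator $S=M_-^*M_+$ satisfies $T(1)S\in\E(\C)$, and
\begin{equation}\label{near}
\|(S-1)x\Om\|\le2\|h\|(|I|+1)\|x\|\qquad\text{for $x$ localized in $I$.}
\end{equation}
\end{proposition}
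\begin{proof}
Let $x\in\mathfrak A$ be local with $\|x\|\le1$. For large $r$, the operator $\tau_r(x)$ is localized in $(0,\infty)$. By \eqref{duh}, $\tau_{r+1}(x)$ is within $2\|h\|$ of $y=\tau_1^0\tau_r(x)$. The entries $y_{ij}$ are contractions localized in $(1,\infty)$. They are fixed by $\gamma_+$, so they commute with $Q_+$. Hence
\[
\|Q_+x\Psi\|=\|Q_+\tau_{r+1}(x)\Psi\|\le2\|h\|+\sum_{i,j}\|y_{ij}Q_+e_{ij}\Psi\|\le\delta_+ .
\]
With negative times we get the same estimate for $Q_-$. By Kaplansky's theorem,
\begin{equation}\label{kap}
\|Q_\pm x\Psi\|\le\delta_\pm<1\quad\text{for every contraction $x$ in the weak closure of $\mathfrak A$.}
\end{equation}
If the state is pure, these vectors $x\Psi$ fill the unit ball. So $\|Q_\pm\|<1$, that is, $Q_\pm=0$.

Suppose there were two different pure admissible states. In the representation of either one, $\Psi$ is the only vector, up to a phase, that induces $\om$ on the range of $\gamma_+$, because $M_+$ is unitary. So the two states are disjoint. In the representation of their mean, the weak closure of $\mathfrak A$ contains $x=1\oplus(-1)$, and $x\Psi$ is orthogonal to the range of $M_+$. This contradicts \eqref{kap}. By Lemma \ref{adm} and the Krein--Milman theorem, there is exactly one admissible state, and it is pure.

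Being unique, this state is $G$-invariant. So $S$ commutes with $U$. It also commutes with $T$ and fixes $\Om$. If $x$ is localized in $(1,\infty)$ and $y$ in $(-\infty,0)$, then $M_+xM_+^*=x$ commutes with $M_-yM_-^*=y$. By duality $S\C(1,\infty)S^*\subset\C(0,\infty)$, which means that $T(1)S\in\E(\C)$. Finally,
\begin{equation}\label{Sform}
(S-1)x\Om=M_-^*\big(\gamma_+(x)-\gamma_-(x)\big)\Psi ,
\end{equation}
and \eqref{near} follows from \eqref{moller}.
\end{proof}

\subsection{Reflections with a long delay}

Inside the reservoir we can afford arbitrary delays. Causality is then no restriction.

\begin{proposition}\label{dense}
Let $\C$ be a net, and let $Z$ be a unitary that commutes with $T$ and $U$ and fixes $\Om$. Then $Z$ is a strong limit of unitaries $T(-L)V$ with $L\ge0$ and $V\in\E(\C)$.
\end{proposition}
\begin{proof}
The unitaries that are such limits form a closed semigroup $\G$ in the unitary group, invariant under conjugation by dilations. Let $\D$ be the space of vectors $x\Om$ with $x$ local. For local $h=h^*$ define
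\[
\partial_h(x)=\int[h(t),x]\,dt,\qquad \bar h\,x\Om=\partial_h(x)\Om .
\]
So $\bar h$ maps $\D$ into itself.

\step{If $h$ is $G$-invariant, then $\bar h$ is essentially selfadjoint and $e^{i\bar h}\in\G$.}
By covariance we may assume that $h$ is localized in $(0,1)$. Take $\K=\CC$ and the perturbation $sh$, with $s$ small. Then \eqref{cond} holds, since $Q_\pm\Psi=0$. We obtain unitaries $S_s\in\G$. By \eqref{duh} and \eqref{moller}, for fixed local $x$,
\[
\gamma_+(x)-\gamma_-(x)=-is\,\partial_h(x)+O(s^2)=-is\,\gamma_-(\partial_h(x))+O(s^2).
\]
So by \eqref{Sform}, $S_s$ has derivative $-i\bar h$ on $\D$ at $s=0$, and $\bar h$ is symmetric.

If $x$ is localized in an interval of length $a$, then $\partial_h(x)$ is localized in one of length $a+2$ and has norm at most $2(a+1)\|h\|\|x\|$. Hence $\|\partial_h^j(x)\|\le C^jj!\,\|x\|$, and $\D$ consists of analytic vectors. By Nelson's theorem $\bar h$ is essentially selfadjoint. Chernoff's product formula \cite[Thm.~III.5.2]{EN} gives $(S_{-1/j})^j\to e^{i\bar h}$ strongly.

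\step{Let $\mathcal X$ be the closure of the real vector space of all $\bar h$, with $h$ not necessarily invariant, for pointwise convergence on $\D$. Then $\mathcal X$ contains every bounded selfadjoint $X$ that commutes with $T$ and annihilates $\Om$.}
Let $B=\sum_jx_j(f_j)$ be a finite sum with $x_j$ local and $\hat f_j\in C_c^\infty(0,\infty)$, where $\hat f(p)=\int f(t)e^{itp}dt$. Then $B^*\Om=0$, and $\beta=B\Om=\sum_j\hat f_j(P)x_j\Om$. For $z=z^*\in B(\H)$ put
\[
X_z\,x\Om=\int(BzB^*)(t)\,x\Om\,dt=\int B(t)z(t)[B^*(t),x]\Om\,dt .
\]
The commutator decreases rapidly in norm. If $z$ is local, cut off the functions $f_j$ to $[-r,r]$. This gives local operators $h_r=B_rzB_r^*$ with $\bar h_r\to X_z$ on $\D$, by dominated convergence. So $X_z\in\mathcal X$.

Now let a bounded sequence of local $z$ tend strongly to the projection onto $\CC\Om$. It follows that $\mathcal X$ contains
\[
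v\mapsto\int(T(t)\beta,v)\,T(t)\beta\,dt .
\]
In the spectral decomposition $\Om^\perp=\int^\oplus\H(p)\,dp$, this is the bounded operator with fibres $2\pi|\beta(p)\rangle\langle\beta(p)|$.

The vectors $\beta$ form a dense subspace of $\Om^\perp$, stable under $\varphi(P)$ for $\varphi\in C_c^\infty(0,\infty)$. By \eqref{rho}, the functions $(\beta(p),\beta'(p))$ belong to $C_c^\infty(0,\infty)$. So the operators with fibres $|\beta(p)\rangle\langle\beta'(p)|$ span a non-degenerate $*$-algebra $\mathfrak F$ on $\Om^\perp$. By polarization, its selfadjoint part lies in $\mathcal X$.

Since $\varphi(P)\mathfrak F\subset\mathfrak F$, an operator in $\mathfrak F'$ commutes with all $\varphi(P)$, so it is decomposable. Its fibres are scalars, because countably many $\beta(p)$ are total in $\H(p)$ for almost all $p$. Thus $\mathfrak F''$ is the commutant of $T$ on $\Om^\perp$. The claim follows from Kaplansky's theorem.

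\step{Conclusion.}
Write $Z=e^{iX}$ with $X$ as in the previous step and commuting with $U$. Choose an increasing sequence of finite-dimensional $U$-invariant subspaces of $\D$ with dense union, and local $h_j$ with $\bar h_j\to X$ on this union. The convergence persists if $h_j$ is replaced by its average over $G$. The union is a core for $X$, so $\bar h_j\to X$ in the strong resolvent sense. Therefore $Z=\lim e^{i\bar h_j}\in\G$.
\end{proof}

\subsection{A resonant impurity}

The following impurity transfers quanta in one narrow band of frequencies from one copy of $\B$ to another, and is transparent otherwise. For a large integer $n$ put
\begin{equation}\label{par}
\theta=n^{-5},\qquad\eta=2^{-n}\theta,\qquad\e=\eta^{1/9},\qquad g=\e^4 ,
\end{equation}
so that $\eta=g^2\e$. We write $O^*(a)$ for a quantity of norm at most $n^Ca$, where $C$ depends only on the multiplets under consideration. Note that $\e$ is exponentially small in $n$. Let $F_\mu$ be the spectral projection of $P$ for $[\mu-\eta,\mu+\eta]$.

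\begin{proposition}\label{res}
Let $b$ be a multiplet of a net $\B$, localized in $(0,1)$. For all large $n$ and every $\nu\in[\theta,1/n]$ there is a unitary $S$ with $T(1)S\in\E(\B\otimes\B)$ and the following properties.
\begin{itemize}
\item[$(a)$] $F_\nu\big(S(b_\alpha\Om\otimes\Om)+\Om\otimes b_\alpha\Om\big)=O^*(g\e)$.
\item[$(b)$] $F_\mu(S-1)x\Om=O^*(g\e)\|x\|$, if $x$ is localized in $(0,1)$, $\mu\ge\theta$ and $|\mu-\nu|\ge\theta/2$.
\item[$(c)$] $(S-1)x\Om=O^*(g)(|I|+1)\|x\|$, if $x$ is localized in $I$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{app}. Up to powers of $n$, the vector $F_\nu b_\alpha\Om$ has norm $g\e^{1/2}$. So the relative error in $(a)$ is exponentially small.

\section{Emptying the reservoir}\label{empty}

In this section $\B$ is a faithful net. The factors of $\B^{\otimes N}\otimes\B$ are labelled $1,\dots,N,0$, and $E$ is the projection onto the Hilbert space of the factor $0$.

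\subsection{A chain of resonances}

A single resonance acts on an exponentially narrow band. However, $O(n)$ resonances have exponentially many sums of frequencies, and these can cover a whole interval.

\begin{proposition}\label{chain}
Let $\Lambda_1,\dots,\Lambda_s$ be inequivalent irreducible representations of $G$. For all large $n$ there are $N\le2n$, $W_n\in\E(\B^{\otimes N}\otimes\B)$, and closed subspaces $\L_1,\dots,\L_N$ of $\H_\B$, containing $\Om$ and invariant under $T$ and $U$, such that:
\begin{itemize}
\item[$(i)$] $\|W_n\xi-\xi\|\to0$ for every $\xi\in\H_\B$, placed in the factor $0$;
\item[$(ii)$] $\|(1-E)W_n\xi\|\le\|\xi\|/n$ for every $\xi\in\L_i$, placed in the factor $i$;
\item[$(iii)$] for each $j$, the space $\L_1\otimes\dots\otimes\L_N$ contains an infinite multiple of the representation $L^2[2/n,n]\otimes\Lambda_j$ of $\RR\times G$, where $P$ acts by multiplication.
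\end{itemize}
\end{proposition}
\begin{proof}
Let $\nu_1,\dots,\nu_N$ be the numbers
\[
(3j+2^{-j})\theta\quad(1\le j\le n+s),\qquad\qquad 2^j\theta\quad(0\le j\le\log_2n^4),
\]
in this order. For large $n$ we have $N\le2n$. The $\nu_i$ lie in $[\theta,1/n]$. They are at least $\theta/2$ apart, since no power of $2$ is divisible by $3$.

By Lemma \ref{multi}, choose multiplets in $(0,1)$ of the types $\Lambda_1,\dots,\Lambda_s$ and of trivial type, once and for all. Assign the one of type $\Lambda_j$ to $\nu_{n+j}$. Assign the one of trivial type to all other frequencies, which we call \emph{neutral}. Let $S_i$ be the unitary of Proposition \ref{res} for $\nu_i$ and its multiplet, acting on the factors $i$ and $0$. Put $S=S_N\cdots S_1$. Then $T(N)S\in\E(\B^{\otimes N}\otimes\B)$.

Fix $i$. Write $b^i$ and $b^0$ for the multiplet assigned to $\nu_i$, placed in the factors $i$ and $0$, and $\rho$ for its spectral density. Put $\zeta_\alpha=Sb^i_\alpha\Om+b^0_\alpha\Om$. The operators $S_j$ with $j<i$ fix $b^i_\alpha\Om$. Therefore
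\[
\zeta_\alpha=S_N\cdots S_{i+1}\big(S_ib_\alpha^i\Om+b^0_\alpha\Om\big)-\sum_{j>i}S_N\cdots S_{j+1}(S_j-1)b^0_\alpha\Om .
\]
By $(a)$ and $(b)$, $\|F_{\nu_i}\zeta_\alpha\|^2=O^*(\eta\e)$. The vectors $\zeta_\alpha$ are orthogonal to $\Om$ and transform like the multiplet. So their matrix of spectral densities has the form $\delta_{\alpha\beta}\tilde\rho$. Let
\[
X_i=\{p\in[\nu_i-\eta,\nu_i+\eta]:\tilde\rho(p)\le n^{-2}\rho(p)\}.
\]
By \eqref{lower} and Chebyshev's inequality, the complement of $X_i$ in this interval has measure $O^*(\eta\e)$. This is less than $\eta/2$ for large $n$.

Let $\L_i$ be the closed span of $\Om$ and of the vectors $\xi=\sum_\alpha f_\alpha(P)b_\alpha\Om$, with $f_\alpha\in L^\infty(X_i)$ extended by zero. Placing $\xi$ in the factor $i$, we get
\[
\|(1-E)S\xi\|\le\Big\|\sum_\alpha f_\alpha(P)\zeta_\alpha\Big\|\le\|\xi\|/n .
\]
As a representation of $\RR\times G$, $\L_i\ominus\CC\Om$ is $L^2(X_i)$ tensored with the type of the multiplet.

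Next let $A$ be a set of at least two indices, and $\nu_A=\sum_{i\in A}\nu_i$. We claim that the convolution of the functions $1_{X_i}$, $i\in A$, is positive on $[\nu_A-\eta/2,\nu_A+\eta/2]$. For two indices, the two intervals in the convolution overlap in length at least $3\eta/2$, and at most $\eta$ is missing. For each further index one integrates a positive function over an interval of length $\eta$, of which at most $\eta/2$ is missing. This proves the claim. Hence, for $p$ in this range, the hyperplane $\sum p_i=p$ meets $\prod_{i\in A}X_i$ in a set of positive measure. So $P$ has infinite Lebesgue multiplicity there on $\bigotimes_{i\in A}L^2(X_i)$.

Every multiple $p'$ of $\eta$ with $\frac32n(n+1)+1\le p'/\theta\le n^4$ is a sum of distinct neutral frequencies. Indeed, the fractional part of $p'/\theta$ is $\sum_{j\in A'}2^{-j}$ for some $A'\subset\{1,\dots,n\}$. After subtracting $\sum_{j\in A'}(3j+2^{-j})$, an integer in $[0,n^4]$ remains, and we expand it in base $2$. If $n$ is large, $1\le j\le s$ and $p\in[2n^{-3},n^{-1}]$, then $p-\nu_{n+j}$ is within $\eta/2$ of such a $p'$. It follows that $\bigotimes_i\L_i$ contains an infinite multiple of $L^2[2n^{-3},n^{-1}]\otimes\Lambda_j$.

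Finally apply the dilation that multiplies lengths by $n^{-2}$ to $S$ and to the spaces $\L_i$, and keep the same notation. Put $W_n=T(N/n^2)S$. This is a reflection, and $(ii)$ and $(iii)$ hold. For $x$ localized in $I$ in the factor $0$, property $(c)$ gives $(S-1)x\Om=O^*(g)N(n^2|I|+1)\|x\|$, which tends to $0$. Since $N/n^2\to0$, we get $(i)$.
\end{proof}

\subsection{Widely separated signals}

\begin{lemma}\label{cluster}
Let $W\in\E(\B^{\otimes N}\otimes\B)$ and $A=W^*EW$. Let $A_i$ be the compression of $A$ to the factor $i$, and $D=T(t_1)\otimes\dots\otimes T(t_N)\otimes1$. Then, in the weak topology,
\[
\lim_{t_1\to+\infty}\cdots\lim_{t_N\to+\infty}D^*AD=A_1\otimes\dots\otimes A_N\otimes A_0 .
\]
\end{lemma}
\begin{proof}
It suffices to test on vectors $x_N\cdots x_1x_0\Om$, with $x_i$ local in the factor $i$. By induction, it is then enough to show that, for local operators of the product net,
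\begin{equation}\label{cl}
\lim_{t\to+\infty}\big(y'(t)x'\Om,A\,y(t)x\Om\big)=(x'\Om,Ax\Om)\,(y'\Om,Ay\Om).
\end{equation}
The operator $Y=WyW^*$ belongs to the algebra of a half-line $(a,\infty)$, and $Wy(t)x\Om=Y(t)Wx\Om$. Given $\delta>0$, choose finite sums $\tilde x,\tilde y$ of tensor products of local operators such that
\[
\|\tilde x\Om-Wx\Om\|<\delta,\qquad(1+\|\tilde x\|)\,\|\tilde y\Om-Wy\Om\|<\delta .
\]
For large $t$, $\tilde x$ commutes with $Y(t)$ and $\tilde y(t)$. So $Wy(t)x\Om$ is within $(\|y\|+1)\delta$ of $\tilde y(t)\tilde x\Om$. The same applies to $x',y'$.

We are reduced to proving \eqref{cl} with $A=E$, for operators $x=r\otimes b$ and $y=s\otimes d$, where $r,s$ belong to $\B^{\otimes N}$, and likewise for $x',y'$. Then $Ey(t)x\Om=\om(s(t)r)\,\Om\otimes d(t)b\Om$. Now \eqref{cl} follows from locality and the weak convergence $z(t)\to\om(z)1$ for local $z$.
\end{proof}

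\subsection{Proof of Theorem \ref{absorb}}

We may enlarge $\F$ and change $\xi$ by an arbitrarily small vector. So we may assume that $\xi\in(\CC\Om\oplus\mathcal M)\otimes\F$, where $\mathcal M\subset\H_\R$ is the subspace with energy in a compact interval of $(0,\infty)$ and with $G$-types in a finite set $\{\Lambda_1,\dots,\Lambda_s\}$. Apply Proposition \ref{chain}, with $n$ so large that this interval lies in $[2/n,n]$, that $\|(W_n-1)|_\F\|<\delta$, and that
\begin{equation}\label{small}
\big(2/n+\|(W_n-1)|_\F\|^2\big)\|\xi\|^2<\delta^2/4 .
\end{equation}
Put $\L=\L_1\otimes\dots\otimes\L_N$. The energy is absolutely continuous on $\mathcal M$. So by $(iii)$ there is an isometry $\iota:\mathcal M\to\L\ominus\CC\Om$ that intertwines $T$ and $U$.

Let $Z$ be the unitary on $\H_\R\otimes\H_\B^{\otimes N}$ that exchanges $v\otimes\Om$ with $\Om\otimes\iota v$ for $v\in\mathcal M$, and is the identity on the orthogonal complement of these vectors. By Proposition \ref{dense} there are $V\in\E(\R\otimes\B^{\otimes N})$ and $L\geq0$ such that
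\[
\|(V\otimes1)\xi-\Om\otimes\zeta\|<\delta/2,\qquad\text{where }\ \Om\otimes\zeta=(T(L)Z\otimes1)\xi .
\]
Here $\zeta\in\L\otimes\F$ and $\|\zeta\|=\|\xi\|$.

Apply Lemma \ref{cluster} to $W_n$. The $A_i$ are positive contractions on different tensor factors, so $1-\bigotimes_iA_i\le\sum_i(1-A_i)$. Using $(ii)$, we obtain
\[
\lim_{t_1}\cdots\lim_{t_N}\|(1-E)W_nD\zeta\|^2\le\big(N/n^2+\|(W_n-1)|_\F\|^2\big)\|\zeta\|^2 .
\]
By \eqref{small} we can choose $t_1,\dots,t_N\ge0$ with $\|(1-E)W_nD\zeta\|<\delta/2$. Put
\[
W=(1_\R\otimes W_nD)(V\otimes1).
\]
This is a product of reflections, and ${\rm dist}(W\xi,\H_\B)<\delta$. Both $V\otimes1$ and $D$ fix the vectors of the factor $0$, so $W=W_n$ on $\F$. \qed

\section{Classes of models}

\subsection{Boundaries for anomalous theories}

\begin{corollary}\label{cor}
Let $\A,\B$ be non-trivial nets with actions of $G$. There is a $G$-equivariant reflection from $\A$ to $\B$ if and only if the two actions have the same kernel. In that case $\A\otimes\B$ has a $G$-symmetric boundary net as in Proposition \ref{net}, both on $M_+$ and on the interior of the Lorentz hyperboloid.
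\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency, divide by the common kernel and apply Theorem \ref{main}.
\end{proof}

Take $G$ trivial, and let $\A$ and $\B$ be the moonshine net \cite{KL} and the $E_8$ lattice net \cite{DX}. Neither has non-trivial sectors, so $\A\otimes\B$ is a complete two-dimensional CFT. It has $c_L-c_R=16$, and yet it admits a totally reflecting boundary.

The loop group nets $SU(2)_k$ and $SU(2)_l$ carry faithful actions of $SO(3)$. So there is an $SO(3)$-symmetric boundary for all levels $k,l\geq1$.

Let $\A$ and $\B$ consist of different numbers of $U(1)$-currents. The energy then has different multiplicities on the two one-particle spaces, so no reflection maps one onto the other. Particle number cannot be conserved, and these boundaries are not accessible to second quantization.

\subsection{Absence of a scaling limit}

Let $\mathsf D(s)$ denote the dilation groups.

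\begin{proposition}\label{nolimit}
Let $\A,\B$ be strongly additive and not isomorphic, and let $V\in\E(\A,\B)$. Then $\mathsf D(s)V\mathsf D(-s)$ does not converge strongly to a unitary, either as $s\to+\infty$ or as $s\to-\infty$.
\end{proposition}
\begin{proof}
A unitary limit $V_0$ would be a reflection that intertwines the dilations. Then $V_0\A(\RR_+)V_0^*$ is invariant under the modular group of $\B(\RR_+)$ and has $\Om$ as a cyclic vector. As in \cite[Sect.~3.1]{LR2}, Takesaki's theorem gives $V_0\A(\RR_+)V_0^*=\B(\RR_+)$. By strong additivity $\A(a,b)=\A(a,\infty)\cap\A(b,\infty)'$, and likewise for $\B$. So $V_0$ is an isomorphism of nets.
\end{proof}

\subsection{The family of all boundaries}

We return to Witten's question. The reflections of any one theory contain a copy of those of every other.

\begin{corollary}
For any four faithful nets, $\E(\A',\B')$ is homeomorphic to a closed subset of $\E(\A,\B)$ in the strong topology.
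\end{corollary}
\begin{proof}
Choose $V_1\in\E(\A,\A')$ and $V_2\in\E(\B',\B)$ by Theorem \ref{main}, and send $V$ to $V_2VV_1$. The range is closed, because a unitary strong limit of reflections is a reflection.
\end{proof}

In particular, take $G$ trivial and $\A'=\B'$ the $U(1)$-current net. The Longo--Witten unitaries \cite{LW} then yield, for every pair of non-trivial nets, a family of distinct reflections labelled by the symmetric inner functions of the upper half-plane.

\appendix

\section{Proof of Proposition \ref{res}}\label{app}

We keep the notation \eqref{par}. Let $\C=\B\otimes\B$ and
\[
c_\alpha=\tfrac12(b_\alpha\otimes1+1\otimes b_\alpha),\qquad d_\alpha=\tfrac12(b_\alpha\otimes1-1\otimes b_\alpha).
\]
Let $\K=\CC\oplus\CC^k$, with basis labelled $0,1,\dots,k$. The group $G$ acts trivially on the first summand and by the type of $b$ on the second. Put $\sigma_\alpha=e_{0\alpha}$ and $q=1-e_{00}=\sum_\alpha\sigma_\alpha^*\sigma_\alpha$. We take
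\[
H_\K=\nu q,\qquad h=g\sum_\alpha(c_\alpha\sigma_\alpha+c_\alpha^*\sigma_\alpha^*)-g^2\kappa q .
\]
The constant $\kappa$ will cancel the shift of the resonance. To define it, put
\[
m=(c_\alpha^*\Om,(P+\nu)^{-1}c_\alpha^*\Om),\qquad\lambda_\pm=\int_0^{\pm1}e^{-i\nu t}\,\om([c_\alpha^*,c_\alpha(t)])\,dt .
\]
By Schur's lemma these do not depend on $\alpha$, and the corresponding expressions with two different indices vanish. We have $\lambda_-=-\overline{\lambda_+}$. By \eqref{rho}, $\lambda_+-\lambda_-=\pi\rho(\nu)$, where $\rho$ is the spectral density of $b$. So $\lambda_\pm=\pm\frac\pi2\rho(\nu)+i\,{\rm Im}\,\lambda_+$. We set
\[
\kappa=(k+1)m-{\rm Im}\,\lambda_+,\qquad\nu'=\nu-g^2\kappa,\qquad\Gamma=\tfrac\pi2g^2\rho(\nu).
\]
Then $\kappa$ is real, $\kappa=O^*(1)$ and $\|h\|=O(g)$. For large $n$ we have $\nu'\ge\theta/2$, and $1/\Gamma=O^*(g^{-2})$ by \eqref{lower}.

Let $\chi$ be any admissible state, and put $v_\alpha=\sigma_\alpha^*\Psi$. For $a\in B(\K)$ we have $Ha\Psi=[\nu q+h,a]\Psi$. This gives
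\begin{align}
(H+\nu')\sigma_\alpha\Psi&=-gc_\alpha^*\Psi+g\sum_\beta(c_\alpha^*\sigma_\beta^*\sigma_\beta+c_\beta^*\sigma_\beta^*\sigma_\alpha)\Psi ,\label{down}\\
(H-\nu')v_\alpha&=gc_\alpha\Psi-g\sum_\beta(c_\alpha\sigma_\beta^*+c_\beta\sigma_\alpha^*)\sigma_\beta\Psi .\label{up}
\end{align}
As $H\ge0$, equation \eqref{down} shows that $\sigma_\alpha\Psi$, and hence $q\Psi$, are $O^*(g)$. Inserting this in \eqref{down} again, we get
\begin{equation}\label{down2}
\sigma_\alpha\Psi=-g(H+\nu)^{-1}c_\alpha^*\Psi+O^*(g^2).
\end{equation}

\step{If $Y$ is localized in $(-2/\e,\infty)$, then $\chi(Y)=\om(Y_{00})+O^*(\e^3)\|Y\|$.}
Let $Y'=\tau^0_{2/\e+1}(Y)$. By \eqref{duh} and the invariance of $\chi$, we have $\chi(Y)=\chi(Y')+O(g/\e)\|Y\|$. Since $q\Psi=O^*(g)$, we also have $\chi(Y')=\chi(Y'_{00})+O^*(g)\|Y\|$. Finally $Y'_{00}$ is localized in $(1,\infty)$, so $\chi(Y'_{00})=\om(Y'_{00})=\om(Y_{00})$.

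\step{Let $\Pi_\mu$ be the spectral projection of $H$ for $[\mu-\e^3,\mu+\e^3]$. If $z$ is localized in $(-2/\e,2/\e)$, then}
\begin{align}
\Pi_\nu z\Psi&=\sum_\beta\om(z_{\beta0})\,\Pi_\nu v_\beta+O^*(\e)\|z\| ,\label{on}\\
\Pi_\mu z\Psi&=O^*(\e)\|z\|\qquad\text{for }\mu\ge\theta,\ |\mu-\nu|\ge\theta/2 .\label{off}
\end{align}
In the first case put $\mu=\nu$ and subtract $\sum_\beta\om(z_{\beta0})\sigma_\beta^*$ from $z$. We must then prove $\Pi_\mu z\Psi=O^*(\e)\|z\|$ in both cases. Normalize $\|z\|\le1$.

Let $\Om_0$ be the product of $\Om$ with the basis vector $0$, so that $H_0\Om_0=0$. Consider the spectral measure of $H_0$ in the vector $z\Om_0$. By \eqref{rhobound} its continuous part has density $O(1/\e)$. Its only possible atoms are at $0$ and $\nu$, and the second is absent when $\mu=\nu$. So all atoms are at distance at least $\theta/2$ from $\mu$.

The function $\phi(s)=\int_0^1e^{ist}dt$ is square integrable. It satisfies $|\phi(s)|\le2/|s|$, and $|\phi|\ge1/2$ on $[-1,1]$. Put
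\[
Z=\e^3\int_0^{\e^{-3}}e^{-i\mu t}\tau^0_t(z)\,dt .
\]
Then $Z\Om_0=\phi((H_0-\mu)/\e^3)z\Om_0$, so $\|Z\Om_0\|^2=O(\e^2)+O^*(\e^6)$. The operator $Z^*Z$ is localized in $(-2/\e,\infty)$. By the previous step, $Z\Psi=O^*(\e)$. Replacing $\tau^0$ by $\tau$ changes $Z$ by $O(g\e^{-3})=O(\e)$. Hence
\[
\|\Pi_\mu z\Psi\|\le2\,\|\phi((H-\mu)/\e^3)z\Psi\|=O^*(\e).
\]
From now on we write $\Pi=\Pi_\nu$.

\step{We have}
\begin{align}
\Pi M_\pm c_\alpha\Om&=\Pi c_\alpha\Psi-ig\lambda_\pm\Pi v_\alpha+O^*(g\e),\label{c}\\
\Pi M_\pm d_\alpha\Om&=\Pi d_\alpha\Psi+O^*(g\e).\label{d}
\end{align}
Let $x$ be localized in $(0,1)$, with $\|x\|\le1$. The operator $z=\gamma_\pm(x)-x$ is localized in $(-1,2)$ and has norm $O(g)$. Replacing $\tau$ by $\tau^0$ in \eqref{moller}, we find
\[
\om(z_{\beta0})=-ig\int_0^{\pm1}e^{-i\nu t}\,\om([c_\beta^*,x(t)])\,dt+O(g^2).
\]
The integral is $\delta_{\alpha\beta}\lambda_\pm$ for $x=c_\alpha$. It vanishes for $x=d_\alpha$, where the contributions of the two tensor factors cancel. Now apply \eqref{on}.

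\step{We have}
\begin{equation}\label{bw}
(H-\nu\mp i\Gamma)\Pi v_\alpha=g\,\Pi M_\pm c_\alpha\Om+O^*(g^2\e).
\end{equation}
Define $w$ by $\int w(t)e^{itp}dt=1/(\nu+|p|)$. Then $w(t)=w_1(\nu t)$, where $w_1$ is square integrable and, by two integrations by parts, $|w_1(t)|\le C/t^2$. So $\|w\|_1=O^*(1)$ and $\int_{|t|>1/\e}|w|=O^*(\e)$. Put
\[
y_\beta=\int_{|t|<1/\e}w(t)\,c_\beta^*(t)\,dt .
\]
Since $(H+\nu)^{-1}c_\beta^*\Psi=\int w(t)\tau_t(c_\beta^*)\Psi\,dt$, equations \eqref{duh} and \eqref{down2} give
\[
\sigma_\beta\Psi=-gy_\beta\Psi+O^*(g\e).
\]
Similarly $y_\beta\Om=(P+\nu)^{-1}c_\beta^*\Om+O^*(\e)$, so that $\om(c_\alpha y_\beta)=\delta_{\alpha\beta}m+O^*(\e)$.

The last term of \eqref{up}, with its sign, is therefore $g^2z\Psi+O^*(g^2\e)$, where
\[
z=\sum_\beta(c_\alpha y_\beta\sigma_\beta^*+c_\beta y_\beta\sigma_\alpha^*),\qquad\om(z_{\beta0})=(k+1)m\,\delta_{\alpha\beta}+O^*(\e).
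\]
Apply $\Pi$ to \eqref{up}, and use \eqref{on} and \eqref{c}. We obtain
\[
(H-\nu+g^2\kappa)\Pi v_\alpha=g\,\Pi M_\pm c_\alpha\Om+g^2\big(i\lambda_\pm+(k+1)m\big)\Pi v_\alpha+O^*(g^2\e).
\]
By the choice of $\kappa$, this is \eqref{bw}.

\step{Condition \eqref{cond} holds for large $n$.}
Apply $Q_\pm$ to \eqref{bw}. The first term on the right disappears, and the inverse of $H-\nu\mp i\Gamma$ has norm at most $1/\Gamma$. So $Q_\pm\Pi v_\alpha=O^*(\e)$. By \eqref{up} we have $(H-\nu)v_\alpha=O(g)$, and hence $(1-\Pi)v_\alpha=O(g\e^{-3})=O(\e)$. Thus $Q_\pm e_{\alpha0}\Psi=O^*(\e)$.

The vectors $e_{i\alpha}\Psi$ with $\alpha\ne0$ are $O^*(g)$. So is $Q_\pm e_{00}\Psi=-Q_\pm q\Psi$. All these estimates are uniform in $\nu$ and in the admissible state.

\step{Conclusion.}
Proposition \ref{crit} provides $S$, and $(c)$ is \eqref{near}. For $(b)$, use \eqref{Sform} and apply \eqref{off} to $z=\gamma_+(x)-\gamma_-(x)$, which has norm $O(g)\|x\|$. Note that $\eta\le\e^3$.

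For $(a)$, let $F$ be the spectral projection of $H$ for $[\nu-\eta,\nu+\eta]$. Add the two equations \eqref{bw}, apply $F$, and divide by $g$. Since $\eta/g=g\e$, this gives
\[
F(M_++M_-)c_\alpha\Om=O^*(g\e).
\]
By \eqref{d}, $F(M_+-M_-)d_\alpha\Om=O^*(g\e)$. The sum of these two vectors is
\[
F\big(M_+(b_\alpha\Om\otimes\Om)+M_-(\Om\otimes b_\alpha\Om)\big).
\]
Applying $M_-^*$, we get $(a)$. This completes the proof of Proposition \ref{res}, and with it the proofs of Theorems \ref{absorb} and \ref{main}. \qed

\end{document}
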